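# An explicit proof that the one-sided kissing number in dimension 8 is 183

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachoc and Vallentin derived a semidefinite programming bound for codes in spherical caps. By solving the program numerically, they showed that a closed hemisphere of $S^7$ holds at most 183 points at mutual angles of at least $60^\circ$. We prove this with one explicit kernel whose formula takes two lines. Its sign condition is evident from its factorization. The rest of the proof consists of six integer matrices of order at most 8 and one inequality in one variable, all printed here. The only external result used is Schoenberg's positivity theorem.

## 1. Introduction

Fix $e\in S^{n-1}$. The *one-sided kissing number* $B(n)$ is the largest size of a set $C\subset S^{n-1}$ such that $e\cdot x\ge0$ for all $x\in C$ and $x\cdot y\le\frac12$ for all distinct $x,y\in C$.

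**Theorem (Bachoc–Vallentin [1]).** $B(8)=183$.

### Previous work

Musin conjectured this value [6] and proved $B(8)\le186$ [7]. I know of two proofs of the theorem.

- Bachoc and Vallentin [1] derive a general bound for codes in caps from the representation theory of the stabilizer of $e$. They encode an inequality in three variables by sums of squares and solve the resulting semidefinite program numerically. At degree 8 they obtain $183.012$. The solution is not printed.
- Dostert, de Laat and Moustrou [3] round a numerical solution of degree 9 to an exact rational solution of value 183. Their program has 37,651 variables after symmetry reduction. They also deduce that the optimal configuration is unique.

Musin [8] simplified the proof of the positivity property behind the general bound, and we use his argument. It does not remove the computation needed for $B(8)$.

### What is new

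We replace that computation by the kernel (2) below. It has the form
$$(2\,x\cdot y-1)\times(\text{a sum of three visibly nonnegative terms}),$$
so no inequality in three variables has to be certified. A weight function lets us use this kernel even though it is far from constant on the diagonal.

The proof still involves arithmetic, namely multiplying polynomials and Gaussian elimination on small matrices. It needs no solver, rounding algorithm or data file, and each step can be checked with a pocket calculator.

Section 2 also recovers the general bound of [1]; no novelty is claimed for that section. We do not treat uniqueness, or the numerical bounds listed in [1] for other dimensions.

## 2. Positive kernels

For a symmetric real kernel $K$, write $K\succeq0$ if every finite matrix $(K(x_i,x_j))$ is positive semidefinite. Write $K\succeq L$ if $K-L\succeq0$.

For $x,y\in S^{n-1}$, with $n\ge3$, put
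$$u=e\cdot x,\quad v=e\cdot y,\quad t=x\cdot y,$$
$$b=uv,\quad a=t-uv,\quad D=(1-u^2)(1-v^2).$$
For a function $h$ of one variable, let $[h]$ denote the kernel $h(u)h(v)$. For example, $[u]=b$. Clearly $K\succeq0$ implies $[h]K\succeq0$.

The *matrix* of a symmetric polynomial $H(u,v)=\sum_{i,j\ge0}H_{ij}u^iv^j$ is $(H_{ij})$. If this matrix is positive semidefinite, then $H$ is a sum of kernels $[h]$.

Let $G_k^m$ be the monic Gegenbauer polynomials, orthogonal on $[-1,1]$ for the weight $(1-z^2)^{(m-3)/2}$. For $m\ge3$ they are given by $G_0^m=1$, $G_1^m=z$ and
$$G_{k+1}^m=zG_k^m-\frac{k(k+m-3)}{(2k+m-2)(2k+m-4)}\,G_{k-1}^m. \tag{1}$$

**Schoenberg's theorem [10].** For $m\ge2$ and $k\ge0$, we have $G_k^m(x\cdot y)\succeq0$ on $S^{m-1}$.

Define $Q_k=D^{k/2}G_k^{n-1}(a/\sqrt D)$. This is a polynomial in $a$ and $D$.

**Lemma 1** (see [1]; the proof is Musin's [8]). *If $H(u,v)$ has a positive semidefinite matrix, then $HQ_k\succeq0$.*

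*Proof.* Write $x=ue+\sqrt{1-u^2}\,\xi$ and $y=ve+\sqrt{1-v^2}\,\eta$, with unit vectors $\xi,\eta\perp e$. Then
$$Q_k=[(1-u^2)^{k/2}]\,G_k^{n-1}(\xi\cdot\eta)\succeq0,$$
and $H$ is a sum of kernels $[h]$. ∎

The next lemma is the standard argument of Delsarte, Goethals and Seidel [2] and Lovász [5], with weights.

**Lemma 2.** *Let $C\subset S^{n-1}$ be finite and let $M>0$. Suppose that a kernel $K$ and a function $p$ satisfy the following on $C$:*

1. *$K(x,y)\le0$ for $x\ne y$;*
2. *$K\succeq[p]/M$;*
3. *$p(u)>0$ and $K(x,x)\le p(u)^2$.*

*Then $|C|\le M$.*

*Proof.* Condition 2 gives the first inequality below, and conditions 1 and 3 give the second:
$$\frac{|C|^2}{M}\le\sum_{x,y\in C}\frac{K(x,y)}{p(u)p(v)}\le|C|.\qquad∎$$

These lemmas contain the general bound [1, Theorem 4.4]. In our notation, it concerns $K=\sum_kH_kQ_k$, where $H_0-f_0,H_1,H_2,\dots$ have positive semidefinite matrices and $f_0>0$. It assumes that, on a given cap, $K(x,x)\le\beta$ and $K(x,y)\le0$ whenever $t\le\cos\theta$. It concludes that a code of minimal angle $\theta$ in the cap has at most $\beta/f_0$ points.

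Indeed, Lemma 1 gives $K\succeq f_0$, so Lemma 2 applies with $p=\sqrt\beta$ and $M=\beta/f_0$. The case $f_0=1$ is [1, Theorem 3.1].

## 3. The kernel and the proof of the theorem

From now on $n=8$.

**Lower bound.** The 240 roots of $E_8$ are the vectors $\pm e_i\pm e_j$ with $i<j$, and the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. They have squared length 2, and distinct roots have inner product at most 1.

Exactly $2+60+64=126$ roots are orthogonal to $e_1+e_2$. Half of the other 114 have positive inner product with it. After normalizing, we get $B(8)\ge126+57=183$.

**Upper bound.** Put $\sigma=u+v$ and $\chi(u)=u(1-u)(1-2u)^2$. Define
$$\boxed{\begin{aligned}
P&=10a^3+(15-10\sigma+3b)\,a^2+(5-5\sigma-12b+20b^2)\,a-10b^2,\\
K&=(2t-1)\Big(P^2+t^2(2t+1)^2\big(30\,uv+320\,(t+1)\,\chi(u)\chi(v)\big)\Big).
\end{aligned}} \tag{2}$$
As weight function take
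$$p(u)=30-2.14u-232.2u^2+304.4u^3+148u^4-283.2u^5+22.4u^6+32u^7,$$
where the decimals are exact.

For $u,v\in[0,1]$ and $-1\le t\le\frac12$, the first factor of $K$ is nonpositive and the second is nonnegative. This is condition 1 of Lemma 2. Conditions 2 and 3 are the following statements, proved in Sections 4 and 5.

**Proposition A.** $K\succeq[p]/183.9$.

**Proposition B.** *For $0\le u\le1$ we have $p(u)>0$ and $K(x,x)\le p(u)^2$.*

Lemma 2 now gives $B(8)\le183.9$. Since $B(8)$ is an integer, the theorem follows. ∎

*Motivation (not used in the proof).* The shape "linear factor times a square" is Levenshtein's [4]. The cubic $P$ is small or zero on pairs of distinct points of the $E_8$ configuration. On the equator, for example, it equals $5t(2t+1)(t+1)$. The last term of $K$ is $[\chi]$ times the polynomial used in [4, 9] to show that the kissing number in dimension 8 is 240. It supplies the positivity that the other terms lack. It costs little because $\chi$ vanishes at the heights $0,\frac12,1$ of the configuration.

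## 4. Proof of Proposition A

Write $K=A+[\chi]F$, where
$$A=(2t-1)\big(P^2+30b\,t^2(2t+1)^2\big),\qquad F=320(t+1)t^2(2t+1)^2(2t-1).$$
We express both parts through the kernels $Q_k$.

### Step 1. The term $F$

With $G_k=G_k^8(t)$, recurrence (1) gives
$$F=24+192G_1+\tfrac{4800}{7}G_2+\tfrac{12480}{7}G_3+3040G_4+3840G_5+2560G_6.$$
We have $t=a+b$, $Q_1=a$, $Q_2=a^2-D/7$ and $Q_3=a^3-Da/3$. Therefore
$$\begin{aligned}
G_1&=t=Q_1+[u],\\
G_2&=t^2-\tfrac18=Q_2+2[u]Q_1+\tfrac1{56}[8u^2-1],\\
G_3&=t^3-\tfrac3{10}t=Q_3+3[u]Q_2+\tfrac1{30}[10u^2-1]Q_1+\tfrac1{70}[10u^3-3u].
\end{aligned}$$
Every term on the far right is $\succeq0$, and so are $G_4,G_5,G_6$. Dropping some terms and lowering some coefficients, we obtain
$$F\succeq\big(24+192[u]+12[8u^2-1]\big)+\big(192+1000[u]\big)Q_1+500Q_2+500Q_3. \tag{3}$$

### Step 2. The term $A$

Substitute $t=a+b$ and put $\tau=u^2+v^2=\sigma^2-2b$. Then $A=\sum_{j=0}^7A_ja^j$, where
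$$\begin{aligned}
A_7&=200,\\
A_6&=500+320b-400\sigma,\\
A_5&=350+880b+938b^2-(600+520b)\sigma+200\tau,\\
A_4&=-25+460b+1547b^2+1058b^3-(100+320b+920b^2)\sigma+(100+200b)\tau,\\
A_3&=-100+230b-20b^2+1856b^3+1040b^4\\
&\qquad+(150-470b+820b^2-800b^3)\sigma-(50-200b)\tau,\\
A_2&=-25+90b-564b^2+1828b^3+120b^4+800b^5\\
&\qquad+(50-220b+440b^2)\sigma-(25-50b)\tau,\\
A_1&=40b^2-620b^3+1560b^4+400b^5-(100b^2-200b^3)\sigma,\\
A_0&=-30b^3-160b^4+320b^5+240b^6.
\end{aligned}$$
By (1) with $m=7$,
$$aQ_k=Q_{k+1}+\frac{k(k+4)}{(2k+3)(2k+5)}\,DQ_{k-1}.$$
This expresses each power of $a$ in the $Q_k$. Adding $[\chi]$ times (3), we get
$$K\succeq\sum_{k=0}^7H_kQ_k, \tag{4}$$
where
$$\begin{aligned}
H_7&=A_7=200,\\
H_6&=A_6=20\,[5-4u],\\
H_5&=A_5+\tfrac{21}{17}DA_7,\\
H_4&=A_4+DA_6,\\
H_3&=A_3+\tfrac{10}{13}DA_5+\tfrac7{13}D^2A_7+500[\chi],\\
H_2&=A_2+\tfrac6{11}DA_4+\tfrac{45}{143}D^2A_6+500[\chi],\\
H_1&=A_1+\tfrac13DA_3+\tfrac5{33}D^2A_5+\tfrac{35}{429}D^3A_7+192[\chi]+1000[u\chi],\\
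H_0&=A_0+\tfrac17DA_2+\tfrac1{21}D^2A_4+\tfrac5{231}D^3A_6+24[\chi]+192[u\chi]+12[(8u^2-1)\chi].
\end{aligned}$$

### Step 3. Six matrices

The matrices of $H_7$ and $H_6$ are visibly positive semidefinite. The other six are listed below, with denominators cleared. They are symmetric, and we show their upper triangles. Rows and columns correspond to the exponents $0,1,2,\dots$, and all entries are exact.

$$17H_5:\ \begin{pmatrix}10150&-10200&-800\\&14960&-8840\\&&20146\end{pmatrix}
\qquad
H_4:\ \begin{pmatrix}475&-500&-400&400\\&780&80&-120\\&&2047&-1320\\&&&1378\end{pmatrix}$$

$$13H_3:\ \begin{pmatrix}
3600&-4050&-4950&6000&-600\\
&18290&-37810&45800&-20800\\
&&176720&-250140&119820\\
&&&448928&-223600\\
&&&&128300\end{pmatrix}$$

$$143H_2:\ \begin{pmatrix}
16975&-18650&-38825&43800&14700&-18000\\
&134650&-370120&530070&-279040&-1200\\
&&1899964&-2923680&1272134&107760\\
&&&4982208&-2205200&-95724\\
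&&&&1304326&-89760\\
&&&&&211324\end{pmatrix}$$

$$429H_1:\ \begin{pmatrix}
15450&-17550&-46350&56550&24900&-39000&6000\\
&172458&-456300&540254&-233662&28600&-33800\\
&&2665470&-5365100&4909630&-1789060&55970\\
&&&16200470&-20066046&8228792&182000\\
&&&&29866618&-13467740&-278660\\
&&&&&7358208&-148200\\
&&&&&&216690\end{pmatrix}$$

$$231H_0:\ \begin{pmatrix}
1400&-1450&-5850&6550&5850&-7100&-1400&2000\\
&17946&-45810&30312&84816&-173598&87184&600\\
&&268482&-445570&-65961&732032&-421203&-16120\\
&&&1554158&-1946908&791570&-9080&12038\\
&&&&6554025&-7843972&3148950&26240\\
&&&&&12281600&-5654336&-52276\\
&&&&&&2917445&-12120\\
&&&&&&&39638\end{pmatrix}$$

Gaussian elimination without row exchanges writes each matrix as $L\,\mathrm{diag}(\delta_0,\delta_1,\dots)\,L^{\mathsf T}$, with $L$ unit lower triangular. The pivots $\delta_i$ are rational numbers. Their values, with relative error below $10^{-3}$, are as follows.

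| Matrix | Pivots |
|---|---|
| $17H_5$ | 10150, 4710, 335.5 |
| $H_4$ | 475, 253.7, 1251.6, 416.6 |
| $13H_3$ | 3600, 13734, 32900, 62714, 7064 |
| $143H_2$ | 16975, 114160, 318658, 255202, 255113, 144770 |
| $429H_1$ | 15450, 152523, 828113, 1399120, 1453693, 686310, 129485 |
| $231H_0$ | 1400, 16444.2, 80430.5, 311949, 180104, 179034, 91495.7, 22438.9 |

All pivots are positive, so all six matrices are positive definite. By (4) and Lemma 1,
$$K\succeq H_0. \tag{5}$$

### Step 4. Comparison with $[p]$

Let $N=L\,\mathrm{diag}(\delta_i)\,L^{\mathsf T}$ be the matrix of $231H_0$, and let $\mathbf p$ be the coefficient vector of $p$. Carrying $\mathbf p$ through the elimination as an extra column gives
$$z=L^{-1}\mathbf p\approx(30,\ 28.931,\ -15.586,\ 40.411,\ 73.662,\ 86.255,\ 42.348,\ 7.520).$$
Rounding each $|z_i|$ up and each $\delta_i$ down,
$$\begin{aligned}
\mathbf p^{\mathsf T}N^{-1}\mathbf p=\sum_i\frac{z_i^2}{\delta_i}
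&\le\frac{30^2}{1400}+\frac{28.94^2}{16444}+\frac{15.59^2}{80430}+\frac{40.42^2}{311949}\\
&\quad+\frac{73.67^2}{180103}+\frac{86.26^2}{179034}+\frac{42.35^2}{91495}+\frac{7.53^2}{22438}<0.796.
\end{aligned}$$
By the Cauchy–Schwarz inequality, $(\mathbf p^{\mathsf T}w)^2\le0.796\,w^{\mathsf T}Nw$ for every $w\in\mathbb R^8$. Since $231\cdot0.796=183.876$, it follows that $H_0\succeq[p]/183.9$. Together with (5), this proves Proposition A. ∎

## 5. Proof of Proposition B

On the diagonal we have $t=1$, $a=1-u^2$, $b=u^2$ and $\sigma=2u$. There $P$ equals
$$q=30-30u-74u^2+50u^3+61u^4-20u^5-27u^6,$$
and
$$K(x,x)=q^2+270u^2+5760\chi(u)^2>0.$$

Put $s=2u-1\in[-1,1]$. In this variable, with exact coefficients,
$$\begin{aligned}
p&=9.93-6.42s+33.6s^2+2.3s^3-21s^4-1.5s^5+2.1s^6+0.25s^7,\\
64q&=353-1514s+675s^2+436s^3-361s^4-202s^5-27s^6,\\
K(x,x)&=q^2+67.5(1+s)^2+360s^4(1-s^2)^2.
\end{aligned}$$
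The difference $p^2-K(x,x)$ equals $0$ at $s=-1$ and $0.9476$ at $s=1$. Hence the identity
$$p^2-K(x,x)=0.4738\,s^{14}(1+s)+(1-s^2)\Big(\big(-0.8+0.9s+22s^2+s^3-4s^4\big)^2+R(s)\Big) \tag{6}$$
defines a polynomial $R$. The table gives the coefficients of $s^j$. Those of $p^2$ and $(64q)^2$ are exact, and those of $R$ are rounded to three decimals.

| $j$ | $p^2$ | $(64q)^2$ | $R$ |
|---:|---:|---:|---:|
| 0 | 98.6049 | 124609 | 0.043 |
| 1 | −127.5012 | −1068884 | −0.103 |
| 2 | 708.5124 | 2768746 | 0.122 |
| 3 | −385.746 | −1736084 | −1.441 |
| 4 | 682.368 | −1119449 | 69.203 |
| 5 | 394.41 | 1539096 | 18.414 |
| 6 | −1344.944 | 295340 | 39.354 |
| 7 | −219.399 | −505736 | −32.715 |
| 8 | 572.01 | −82273 | 80.450 |
| 9 | 89.46 | 122300 | 18.887 |
| 10 | −84.8 | 60298 | −3.071 |
| 11 | −16.8 | 10908 | −0.576 |
| 12 | 3.66 | 729 | 0.411 |
| 13 | 1.05 | 0 | 0.474 |
| 14 | 0.0625 | 0 | 0 |

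Let $r=|s|\le1$, and group the terms of $R$ as follows.

- The terms of degrees 4 and 5 sum to at least $(69-19)r^4=50r^4$.
- The terms of degrees 6 and 7 sum to at least $(39-33)r^6\ge0$.
- The terms of degree 8 or more sum to at least $(80-24)r^8\ge0$.

Therefore
$$R(s)\ge(0.042-0.104r+0.1r^2)+r^2(0.02-1.45r+50r^2).$$
Both quadratics are positive, because $0.104^2<4\cdot0.042\cdot0.1$ and $1.45^2<4\cdot0.02\cdot50$.

So (6) gives $p^2\ge K(x,x)>0$ for $0\le u\le1$. In particular, $p$ has no zero on this interval. Since $p=30$ at $u=0$, it is positive throughout. This proves Proposition B and completes the proof that $B(8)=183$. ∎
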